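\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Exact Dispersion Law for Atom-Dimer Scattering in Bose and Fermi Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Prompted by experiments on mixtures of Bose and Fermi superfluids, we study the scattering length $a_{ad}$ between a boson and a dimer of two fermions, for zero-range interactions and any mass ratio. We show that $a_{ad}$ obeys an exact dispersion law in the inverse boson-fermion scattering length $1/a_{bf}$. The spectral weight is positive, and its total equals the mean-field coefficient for every three-body parameter. The universal functions of Efimov's radial law are therefore tied by a Kramers-Kronig relation and a sum rule at all ratios $a_{bf}/a_{ff}$, including the inelastic range. For small ratios we obtain $a_{ad}$ through third order in $a_{bf}$, one order beyond earlier work, with the Efimov effect included exactly and all constants given by quadratures. We further show that the total width of the phase-separated, or of the collapsed, windows of the atom-dimer mixture cannot exceed its mean-field value.
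\end{abstract}
\maketitle

When the scattering lengths of three atoms greatly exceed the range of the forces, low-energy observables depend only on these lengths and, log-periodically, on a three-body parameter $\kappa^*$ \cite{Efimov,Braaten}. Mixtures of Bose and Fermi superfluids \cite{Salomon} involve two such lengths, $a_{bf}$ (boson-fermion) and $a_{ff}$ (fermion-fermion). On the molecular side, $a_{ff}>0$, the two superfluids are coupled through the boson-dimer scattering length $a_{ad}$. Mean-field theory gives $a_{ad}=Na_{bf}$, where $N=4(m_b+m_f)/(m_b+2m_f)$ and $m_b$, $m_f$ are the atomic masses.

Cui \cite{Cui} found instead the radial law
\begin{equation}
\frac{a_{ad}}{a_{bf}}=C_1(x)+C_2(x)\cot\left[s_0\ln(\kappa^*|a_{bf}|)+\Phi(x)\right], \label{radial}
\end{equation}
with $x=a_{bf}/a_{ff}$; see also Ref.~\cite{Li6}. The three functions were computed numerically for equal masses outside $0<x<1$, and the mean-field value was concluded to fail generically. Zhang {\it et al.} \cite{Zhang} solved zero-range and separable models numerically and traced the deviation to multiple scattering. The best analytic result is due to Pierce, Leyronas and Chevy \cite{Pierce}, who found the term of order $a_{bf}^2$. Its logarithm contains a length $R_3$, which they computed numerically from a truncated Faddeev series without the Efimov effect.

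In this work we derive two exact results. The first holds at all $x$ and all mass ratios:
\begin{equation}
a_{ad}=N\int\frac{d\rho(t)}{1/a_{bf}-t+i0},\quad d\rho\ge0,\quad\int d\rho=1, \label{disp}
\end{equation}
where $\rho$ depends on $a_{ff}$ and $\kappa^*$ but not on $a_{bf}$. Mean-field theory puts all the weight at $t=0$. Three-body correlations only redistribute it, and this constrains the universal functions, the resonance widths and the phase diagram. The second result, Eq.~(\ref{exp}), gives $a_{ad}$ through order $a_{bf}^3$ with no undetermined constant.

{\it Model.} We set $\hbar=1$, $\bar\mu=m_bm_f/(m_b+m_f)$, and
\begin{equation}
\sin^2\theta=\frac{m_b}{2(m_b+m_f)},\qquad \theta'=\frac\pi2-2\theta ,
\end{equation}
so that $N=2/\cos^2\theta$. We also write
\begin{equation}
\lambda=\frac1{a_{bf}},\quad \kappa=\frac{2\sin\theta}{a_{ff}},\quad \omega=\sqrt{p^2+\kappa^2}.
\end{equation}
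The collision energy is $-\kappa^2/2\bar\mu$. Scattering is elastic for $\lambda<\kappa$. For $\lambda>\kappa$ the atoms can rearrange into a boson-fermion dimer.

Eliminating the fermion-pair amplitude from the Skorniakov--Ter-Martirosian equations \cite{STM} gives (Sec.~I of the Supplementary Material)
\begin{gather}
(\lambda-L)G=v,\qquad a_{ad}=N\frac{\langle v,G\rangle}{\langle v,v\rangle},\label{stm}\\
L=\omega-X_{\theta'}-2X_\theta\frac{1}{\omega-\kappa}X_\theta. \label{L}
\end{gather}
Here $\langle u,u'\rangle=\int_0^\infty uu'\,dp$, $v=p/(p^2+\kappa^2\cos^2\theta)$, and $X_\theta$ has the kernel
\begin{equation}
\frac{1}{\pi\sin2\theta}\ln\frac{p^2+q^2+2pq\sin\theta+\kappa^2\cos^2\theta}{p^2+q^2-2pq\sin\theta+\kappa^2\cos^2\theta}.
\end{equation}
At $\kappa=0$, $L$ maps $p^{\nu-1}$ to $\Lambda(\nu)p^\nu$, with
\begin{equation}
\Lambda=1-k_{\theta'}-2k_\theta^2,\quad k_\theta(\nu)=\frac{2\sin\nu\theta}{\nu\sin2\theta\cos(\pi\nu/2)}.
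\end{equation}
The Efimov exponent solves $\Lambda(is_0)=0$, and we put $g=-\Lambda(0)>0$. The model is completed by Danilov's condition \cite{Danilov},
\begin{equation}
pG\propto\sin[s_0\ln(2p/\kappa^*)]\qquad(p\to\infty). \label{bc}
\end{equation}
With this convention a trimer has energy $-\kappa^{*2}/2\bar\mu$ when all pairs are resonant. The cutoff convention of Ref.~\cite{Cui} only shifts $\Phi$ by a constant.

{\it Dispersion law.} In Eq.~(\ref{stm}), $a_{bf}$ appears only as the spectral parameter of $L$, as in Weinberg's eigenvalue method \cite{Weinberg}. The source $v$ is square integrable. We prove in Sec.~II that condition (\ref{bc}) makes $L$ self-adjoint, with essential spectrum $[\kappa,\infty)$. The spectral theorem then gives Eq.~(\ref{disp}), where $\rho$ is the spectral measure of $L$ in the normalized state $v$.

Below $\kappa$ the measure consists of isolated points $t_n$ with weights $\rho_n$. These are the atom-dimer resonances. Scanning $a_{bf}$ at fixed $a_{ff}$ and $\kappa^*$, we have $a_{ad}/a_{bf}\simeq W_n/(x-x_n)$ near each of them, with $W_n=-N\rho_nx_n$. Above $\kappa$ the measure gives the loss coefficient $\beta=-(4\pi/\mu_\rho)\,{\rm Im}\,a_{ad}$, where $\mu_\rho$ is the atom-dimer reduced mass. Its normalization is therefore the sum rule \cite{note}
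\begin{equation}
\sum_n\left|\frac{W_n}{x_n}\right|+\frac{\mu_\rho}{4\pi^2}\int_\kappa^\infty\beta\,d\lambda=N. \label{sum}
\end{equation}
Each term on the left depends on $\kappa^*$, but the total does not. In particular $|W_n|\le N|x_n|$, and $W_n$ has the sign opposite to $x_n$.

The Cauchy-Schwarz inequality applied to Eq.~(\ref{disp}) gives $-\partial_\lambda a_{ad}\ge a_{ad}^2/N$ in the elastic range, that is,
\begin{equation}
\frac{\partial(1/a_{ad})}{\partial(1/a_{bf})}\ge\frac1N .
\end{equation}
Thus $1/a_{ad}$ always varies at least as fast as in mean-field theory.

{\it Universal functions.} Section~II also derives Eq.~(\ref{radial}) for all $x$, with complex $C_1$, $C_2$ and $\Phi$ in the inelastic range. It shows that ${\cal C}=C_1-iC_2$ is the average of $a_{ad}/a_{bf}$ over one period of $\ln\kappa^*$, taken before $\lambda$ approaches the real axis. An average of probability measures is a probability measure, so $a_{bf}{\cal C}$ also has the form (\ref{disp}). Its density is $D/(\pi N\lambda)$, with $D=-{\rm Im}\,{\cal C}$. Changing variables from $t$ to $x'=1/(ta_{ff})$, we find
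\begin{gather}
{\rm Re}\,{\cal C}(x)=\frac1\pi\,{\rm P}\!\!\int_{-\infty}^{\infty}\frac{D(x')}{x'-x}\,dx', \label{KK}\\
\frac1\pi\int_{-\infty}^{\infty}\frac{D(x)}{x}\,dx=N,\qquad \frac{D(x)}x\ge0 . \label{sumD}
\end{gather}
In the elastic range ${\rm Re}\,{\cal C}=C_1$ and $D=C_2$. Hence $C_1$ is not an independent function: it is fixed by $C_2$ and the averaged loss rate. No three-body parameter enters these relations.

The inequality also shows that the cotangent in $a_{ad}/a_{ff}$ cannot have a negative coefficient at $|a_{bf}|=\infty$. This conflicts with the sign of the value $c_2=-0.31$ quoted in Ref.~\cite{Cui}.

{\it Weak boson-fermion coupling.} Let $\epsilon=\kappa a_{bf}=2x\sin\theta$, and define
\begin{gather}
{\cal L}=\ln(-\epsilon)+\chi_1,\\
Z=\pi\coth(\pi s_0)\cot\left[s_0\ln(-\kappa^*a_{bf})+\Phi_0\right]. \label{Z}
\end{gather}
For $a_{bf}>0$ both logarithms have imaginary part $+\pi$. The two constants are
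\begin{align}
\chi_1&=\ln g-\pi\int_0^\infty\frac{\ln|\Lambda(it)/g|}{\sinh^2\pi t}\,dt,\label{chi1}\\
\Phi_0&=\frac\pi4-s_0\ln2+{\rm P}\!\!\int_0^\infty\!\frac{\sinh(2\pi s_0)\ln|\Lambda(it)|\,dt}{\cosh2\pi s_0-\cosh2\pi t}.\label{Phi0}
\end{align}
As $\epsilon\to0$ at fixed $\kappa^*a_{bf}$, away from the poles of $Z$, we obtain (Secs.~III and IV)
\begin{align}
\frac{a_{ad}}{Na_{bf}}={}&1+\frac{4g\cos\theta}{\pi}\Big\{\epsilon\,({\cal L}+Z+I_1)\nonumber\\
&+\epsilon^2\big[-b_2({\cal L}^2+2{\cal L}Z)+2b_1({\cal L}+Z)\nonumber\\
&\qquad+K_0Z^2+I_2\big]\Big\}+o(\epsilon^2). \label{exp}
\end{align}
Here $b_2=-4[k_\theta(0)-1]/(\pi\cos\theta)$. The constants $b_1$, $I_1$, $K_0$ and $I_2$ depend only on the mass ratio and are given in Eqs.~(\ref{b}), (\ref{I1}), (\ref{K}) and (\ref{I2}).

The coefficient of $\epsilon\ln|\epsilon|$ agrees with Ref.~\cite{Pierce} at every mass ratio. The term $Z$ and the constants replace the length $R_3$, and the whole of the $\epsilon^2$ bracket goes beyond that work. Comparison with Eq.~(\ref{radial}) gives $C_1\to N$ and
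\begin{align}
C_2&=4Ng\cos\theta\coth(\pi s_0)\,\epsilon\left[1+2\epsilon(b_1-b_2{\cal L})+o(\epsilon)\right],\nonumber\\
\Phi&=\Phi_0-\pi K_0\coth(\pi s_0)\,\epsilon+o(\epsilon),
\end{align}
with $i\pi s_0$ added to $\Phi$ for $x>0$. The mean-field value is thus recovered at small $x$ even in the zero-range theory, except near resonances whose weights vanish linearly with $x_n$.

For equal masses $\epsilon=x$ and $s_0=1.00624$. Evaluating the integrals by hand gives $\chi_1=1.587$, $I_1=0.290$ and $\Phi_0=0.263$, so that
\begin{align}
\frac{a_{ad}}{a_{bf}}=\frac83\Big\{&1+3.455\,x\left[\ln(-x)+1.877+Z\right]\nonumber\\
&+1.063\,x^2\ln^2|x|+O(x^2\ln|x|)\Big\}.
\end{align}
The resonances accumulate on the side $x<0$, at $\kappa^*|a_{bf}|\simeq0.77\times22.7^n$.

{\it Many-body phase diagram.} In the dilute-gas analysis of Ref.~\cite{Cui}, the mixture phase separates (PS) for $a_{ad}>\xi$ and collapses (CL) for $a_{ad}<-\xi$. The threshold $\xi>0$ does not depend on $a_{bf}$. Let $\ell_+$ and $\ell_-$ be the total lengths of the PS and CL windows on the elastic half-line $\lambda<\kappa$, at fixed $\xi$, $a_{ff}$ and $\kappa^*$.

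By Eq.~(\ref{disp}), the functions $\pm\ln(1\mp a_{ad}/\xi)$ are analytic for ${\rm Im}\,\lambda>0$, with imaginary part between $0$ and $\pi$. Both behave as $-N/(\xi\lambda)$ for $\lambda\to i\infty$, so the integral of each imaginary part along the real axis is $\pi N/\xi$. For $\lambda<\kappa$ that imaginary part is $\pi$ inside the windows and zero outside. Therefore
\begin{equation}
\ell_\pm+\frac1\pi\int_\kappa^\infty\left|\arg\left(1\mp\frac{a_{ad}}{\xi}\right)\right|d\lambda=\frac N\xi . \label{boole}
\end{equation}
This is a form of Boole's identity \cite{Boole}. The right side is the length of the single PS or CL window of mean-field theory. The Efimov resonances split that window into infinitely many, but cannot increase its total length. Like the criterion itself, this description of the phases ignores the changes to the equation of state very close to a resonance.

A related sum rule holds throughout the BCS-BEC crossover. Put one boson at rest in an eigenstate of fermions with total density $n_f$, on a finite lattice of any spacing. Call this state $|0\rangle$ and measure energies $E$ from it. The Hamiltonian is $\hat H_0+U\hat P$, where $\hat P\ge0$ is the contact operator, $\langle0|\hat P|0\rangle=n_f$, and $1/U=\bar\mu\lambda/2\pi-{\rm const}$. The boson propagator is
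\begin{equation}
\frac1E+\frac1{E^2}\langle0|\hat P^{1/2}(U^{-1}-\hat M)^{-1}\hat P^{1/2}|0\rangle,
\end{equation}
where $\hat M=\hat P^{1/2}(E-\hat H_0)^{-1}\hat P^{1/2}$ does not depend on $U$. For $E\ne0$ the spectral function is thus $A=E^{-2}\langle0|\hat P^{1/2}\delta(U^{-1}-\hat M)\hat P^{1/2}|0\rangle$, and
\begin{equation}
\int_{-\infty}^\infty A(E)\,d\!\left(\frac1{a_{bf}}\right)=\frac{2\pi n_f}{\bar\mu E^2}. \label{A}
\end{equation}
This is an instance of spectral averaging \cite{Simon}. It holds for any $a_{ff}$ and, after a thermal average, at any temperature. The right side is again what a single mean-field peak would give.

{\it Implications for experiments.} In the ENS mixture \cite{Salomon}, $a_{bf}$ is comparable to the range of the forces, so Eq.~(\ref{exp}) can only be a guide there. It applies quantitatively when $|a_{bf}|$ lies well between the range and $a_{ff}$. Its real and imaginary parts then give the coupling that shifts the dipole mode and the atom-dimer loss rate. Equations~(\ref{sum}) and (\ref{A}) could be tested in mixtures with a tunable $a_{bf}$, the latter by integrating radio-frequency spectra at fixed detuning.

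{\it Concluding remark.} The mean-field coefficient, which fails as a prediction at a given $x$, is exact as the total weight of a dispersion law. We have derived the consequences at all $x$ and solved the small-$x$ problem through third order. We have not found closed forms for $C_2$ and $\Phi$ at intermediate $x$, where Eqs.~(\ref{KK}) and (\ref{sumD}) are exact constraints on any numerical solution.

\clearpage
\begin{widetext}
\section{Supplementary Material}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Here we derive Eq.~(\ref{stm}), prove the operator statements behind Eqs.~(\ref{radial}) and (\ref{disp}), and derive Eq.~(\ref{exp}). We abbreviate $c=\cos\theta$. The letter $C$ denotes constants that depend only on the mass ratio.

\subsection{I. Three-body equations}

Rescale the pair and spectator momenta so that the kinetic energy is $(k^2+p^2)/2\bar\mu$ in each Jacobi set. The lengths $a_{bf}$, $a_{ff}$ and $a_{ad}$ then become $1/\lambda$, $1/\kappa$ and $a_{ad}/c$. Two sets are related by ${\bf p}_j=-{\bf p}_i\sin\theta_{ij}\pm{\bf k}_i\cos\theta_{ij}$. The angle is $\theta'$ between the two boson-fermion sets and $\theta$ otherwise.

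Write the wave function as $\sum_if_i({\bf p}_i)/(k^2+p^2+\kappa^2)$. The Bethe-Peierls conditions give
\begin{equation}
(\omega-\lambda_i)f_i({\bf p})=\sum_{j\ne i}\frac{1}{2\pi^2\cos\theta_{ij}}\int\frac{f_j({\bf q})\,d^3q}{p^2+q^2+2\,{\bf p}\cdot{\bf q}\sin\theta_{ij}+\kappa^2\cos^2\theta_{ij}},
\end{equation}
with $\lambda_i=\kappa$ for the fermion pair and $\lambda_i=\lambda$ for the other two. Set $f_{ff}=(2\pi)^3\delta({\bf p})+F/p$, and $f_{bf}=-4\pi G/(cp)$ for both boson-fermion pairs. The angular integrals give
\begin{equation}
(\omega-\kappa)F=-\frac{8\pi}{c}X_\theta G,\qquad(\lambda-\omega+X_{\theta'})G=v+\frac{c}{4\pi}X_\theta F .
\end{equation}
Eliminating $F$ yields $(\lambda-L)G=v$.

As $p\to0$ we have $X_\theta G\to2p\langle v,G\rangle/\pi c$ and $\omega-\kappa\to p^2/2\kappa$. By definition $F/p\to-4\pi a_{ad}/(cp^2)$, so $a_{ad}=8\kappa\langle v,G\rangle/\pi c$. Since $\langle v,v\rangle=\pi/4\kappa c$, this is Eq.~(\ref{stm}).

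\subsection{II. Spectrum of $L$ and the radial law}

Let $\hat u(\nu)=\int_0^\infty u\,p^{-\nu}dp$, and let $\int_\sigma$ denote $\int d\nu/2\pi i$ upward along ${\rm Re}\,\nu=\sigma$. A subscript $0$ on an operator means $\kappa=0$. Then
\begin{equation}
pu=\int_{1/2}\hat u\,p^\nu,\qquad\langle u,u'\rangle=\int_{1/2}\hat u(\nu)\hat u'(1-\nu),\qquad L_0u=\int_{1/2}\Lambda\hat u\,p^\nu . \label{mellin}
\end{equation}

{\it 1) Zeros of $\Lambda$.} A zero with $|{\rm Re}\,\nu|<1$ gives an eigenfunction, with eigenvalue $\nu^2-4$, of the hyperangular Laplacian with resonant Bethe-Peierls conditions \cite{Efimov,Braaten}. That operator is symmetric, so $\nu^2$ is real. For real $\nu$ we have $k_\theta(\nu)\ge k_\theta(0)=2\theta/\sin2\theta>1$, and likewise for $\theta'$, so $\Lambda<0$. For $\nu=is$ with $s>0$,
\begin{equation}
\partial_s\ln k_\theta=\theta\coth s\theta-\frac1s-\frac\pi2\tanh\frac{\pi s}2<0,
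\end{equation}
because $\coth y-1/y<\tanh y$. Hence $\Lambda(is)$ rises strictly from $-g$ to $1$. The only zeros in the strip are the simple zeros $\pm is_0$.

{\it 2) Extensions of $L_0$.} We follow the method of Minlos and Faddeev \cite{MF}. Since $\Lambda$ and $1/\Lambda$ are bounded on ${\rm Re}\,\nu=\pm1/2$, $L_0$ is closed and symmetric on $\{u:u,pu\in L^2\}$. Its adjoint acts on all $u\in L^2$ with $L_0u\in L^2$.

For such $u$, the Paley-Wiener theorem makes $\Lambda\hat u$ analytic in $|{\rm Re}\,\nu|<1/2$. So $\hat u$ has at most simple poles at $\pm is_0$, with residues $A_\pm$, and
\begin{equation}
pu=A_+p^{is_0}+A_-p^{-is_0}+(\text{an }L^2\text{ function}),\qquad p>1. \label{dom}
\end{equation}
The numbers $\langle u^*,L_0u\rangle$ and its conjugate are integrals of the same function along ${\rm Re}\,\nu=-1/2$ and $+1/2$. Their difference is the sum of the two residues, which gives
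\begin{equation}
{\rm Im}\langle u^*,L_0u\rangle=\tfrac12\,\partial_s\Lambda(is)\big|_{s_0}\left(|A_-|^2-|A_+|^2\right). \label{flux}
\end{equation}
The deficiency indices are therefore $(1,1)$. The condition $A_-=wA_+$ defines a self-adjoint operator for $|w|=1$. For $|w|\le1$ it defines a dissipative one, which is symmetric under $\langle\cdot,\cdot\rangle$ and has a bounded resolvent for ${\rm Im}\,\lambda>0$. Equation~(\ref{bc}) is the case $w=-(\kappa^*/2)^{2is_0}$.

{\it 3) Finite $\kappa$.} For both angles the kernels obey
\begin{equation}
|X|\le\frac{Cpq}{p^2+q^2+|\kappa|^2},\qquad|X-X_0|\le\frac{C|\kappa|^2}{p^2+q^2+|\kappa|^2},
\end{equation}
also for complex $\kappa$ with $|\arg\kappa|\le\pi/8$. Thus $X-X_0$ has Hilbert-Schmidt norm at most $C|\kappa|$. The operator $Y=p^{-1}X_\theta$ is bounded uniformly in $\kappa$, by the Schur test with weight $p^{-1/2}$. Using $(\omega-\kappa)^{-1}=(\omega+\kappa)/p^2$, we find
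\begin{equation}
B\equiv L-L_0=(\omega-p)-(X_{\theta'}-X_{\theta',0})-2\left[Y^T(\omega+\kappa-p)Y+(X_\theta-X_{\theta,0})Y+Y_0^T(X_\theta-X_{\theta,0})\right]. \label{B}
\end{equation}
Hence $\|B\|\le C|\kappa|$. For real $\kappa$, $B$ is symmetric, so the statements on extensions in 2) hold for $L$ with the same domains.

Let $R=(\lambda-L)^{-1}$. Then
\begin{equation}
R-(\lambda-\omega)^{-1}=-(\lambda-\omega)^{-1}\left[X_{\theta'}+2Y^T(\omega+\kappa)Y\right]R .
\end{equation}
By Eq.~(\ref{dom}), $\omega^{1/4}R$ is bounded. By the kernel bounds, $\omega^{-1}X_{\theta'}\omega^{-1/4}$ and $Y\omega^{-1/4}$ are Hilbert-Schmidt, and $\omega^{-1}Y^T(\omega+\kappa)$ is bounded. The right side is therefore compact, and Weyl's theorem gives the essential spectrum $[\kappa,\infty)$. This proves Eq.~(\ref{disp}).

{\it 4) Radial law.} Take ${\rm Im}\,\lambda>0$, and let $G_{\rm abs}$ be the solution for $w=0$. Let $\varphi$ solve $(\lambda-L)\varphi=0$ with $A_-=1$ and $A_+=S$. Equation~(\ref{flux}) gives $|S|<1$. Adding a multiple of $\varphi$ to $G_{\rm abs}$ so that $A_-=wA_+$, we obtain
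\begin{equation}
\langle v,G\rangle=\langle v,G_{\rm abs}\rangle+A_+[G_{\rm abs}]\,\langle v,\varphi\rangle\,\frac{w}{1-wS}. \label{krein}
\end{equation}
With $wS=e^{2i\vartheta}$, the last factor is proportional to $\cot\vartheta+i$. By dimensional analysis $\vartheta=s_0\ln(\kappa^*|a_{bf}|)+\Phi(x)$. The boundary value of Eq.~(\ref{krein}) is then Eq.~(\ref{radial}), and its first term gives $C_1-iC_2$.

Since $|S|<1$, the second term averages to zero over the circle $|w|=1$, as used in Eq.~(\ref{KK}). For real $\lambda<\kappa$, $a_{ad}$ is real on the whole circle, so $C_1$, $C_2$ and $\Phi$ are real.

\subsection{III. Solution at $\kappa=0$}

We need a function $\psi\in L^2$ that solves
\begin{equation}
(\lambda-L_0)\psi=-g, \label{psi}
\end{equation}
and for which $p\psi+1$ obeys Eq.~(\ref{bc}). We use the Mellin difference-equation method developed for other zero-energy three-body problems \cite{Macek,Gogolin,Helfrich}. Put $z=-\lambda$, with $-\pi<\arg z\le0$. For $0<{\rm Re}\,\nu<1$ define
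\begin{equation}
Q(\nu)=\exp\left[\frac12\int_{-\infty}^\infty\ln|\Lambda(it)|\cot\pi(it-\nu)\,dt\right],\qquad U(\nu)=\frac{Q(\nu)}{\sqrt{\sin^2\pi\nu+\sinh^2\pi s_0}} .
\end{equation}
Since $\Lambda$ is even, $Q(\nu)Q(1-\nu)=1$. The Plemelj formula gives the boundary values
\begin{equation}
Q(is)=|\Lambda(is)|^{-1/2}e^{i\chi(s)},\quad Q(1+is)=|\Lambda(is)|\,Q(is),\quad \chi(s)={\rm P}\!\!\int_0^\infty\frac{\sinh(2\pi s)\ln|\Lambda(it)|}{\cosh2\pi s-\cosh2\pi t}\,dt .
\end{equation}
The function $\chi$ is odd, and $\chi'(0)=\chi_1$ of Eq.~(\ref{chi1}).

The square root takes equal values on the two edges of the strip for $|s|<s_0$, and opposite values for $|s|>s_0$. Hence $U(\nu+1)=-\Lambda(\nu)U(\nu)$ on the imaginary axis. This relation continues $U$ to $-1<{\rm Re}\,\nu<2$, where it decays as $e^{-\pi|{\rm Im}\,\nu|}$. Its only poles there are simple ones at $\pm is_0$. Near $is_0$, $Q$ is a positive multiple of $e^{i\chi(s_0)}(\nu-is_0)^{-1/2}$, and the square root is a positive multiple of $[i(\nu-is_0)]^{1/2}$. The residues therefore have phases $\pm[\chi(s_0)-\pi/4]$.

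Now take
\begin{equation}
\hat\psi(\nu)=-\sqrt g\,\sinh(\pi s_0)\,z^{-\nu}U(\nu)\left(\pi\cot\pi\nu+Z\right). \label{psihat}
\end{equation}
It satisfies $\Lambda(\nu)\hat\psi(\nu)=\lambda\hat\psi(\nu+1)$, with residue $-1$ at $\nu=0$ and $g/\lambda$ at $\nu=1$. Inserting it in Eq.~(\ref{mellin}) and moving the contour across $\nu=1$ gives Eq.~(\ref{psi}).

Moving the contour to the left instead shows that $p\psi+1$ has the form (\ref{dom}). For $Z=\pi\coth(\pi s_0)\cot\vartheta$,
\begin{equation}
A_-/A_+=z^{2is_0}\,e^{2i[\vartheta-\chi(s_0)+\pi/4]} .
\end{equation}
Equating this to $w$ gives Eqs.~(\ref{Z}) and (\ref{Phi0}).

For real $z>0$, $\lambda$ lies in the spectrum of $L_0$ only at the poles of $Z$. Indeed, the negative spectrum is discrete, because $L_0$ is a norm limit of the operators in Sec.~II. For an eigenfunction $u$, the ratio $\hat u/(z^{-\nu}U)$ is entire, has period one and grows at most as $e^{\pi|{\rm Im}\,\nu|}$. It is therefore constant, which is the case $Z=\infty$.

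Finally, expanding $\Lambda(\delta)\hat\psi(\delta)$ at small $\delta$ gives
\begin{gather}
\kappa^\delta\hat\psi(1+\delta)=\frac{g}{\lambda\delta}\left[1+({\cal L}+Z)\delta+\left(\tfrac12{\cal L}^2+{\cal L}Z+d\right)\delta^2+\dots\right],\label{laurent}\\
d=\frac{\Lambda''(0)}{4\Lambda(0)}-\frac{\pi^2}3-\frac{\pi^2}{2\sinh^2\pi s_0}.
\end{gather}

\subsection{IV. Expansion through third order}

We let $\kappa\to0$ at fixed $\lambda$ and $\kappa^*$. At first we assume that $\lambda$ is outside the spectrum of $L_0$, so that $R=R_0+O(\kappa)$ in norm. Positive $a_{bf}$ is treated in 4).

{\it 1) The function $j$.} By scaling, $j=Lv+g$ depends only on $p/\kappa$. Set $\kappa=1$ and $p=\sinh\tau$. Then $X_\theta u=t_\theta*(\omega u)$, where $\omega u$ is extended as an odd function of $\tau$ and
\begin{equation}
t_\theta(\tau)=\frac1{\pi\sin2\theta}\ln\frac{\cosh\tau+\sin\theta}{\cosh\tau-\sin\theta}.
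\end{equation}
The Fourier transform of $t_\theta$ is $k_\theta(is)$. The function $h=\omega v=\sinh2\tau/(\cosh2\tau+\cos2\theta)$ has sine transform $\frac\pi2\cosh(\theta s)/\sinh(\pi s/2)$. It follows that
\begin{equation}
m\equiv t_\theta*h=\frac{2}{\sin2\theta}\arctan\left(\tan\theta\tanh\frac\tau2\right),\qquad
j=g+h-t_{\theta'}*h-2\,t_\theta*\frac{m\cosh\tau}{\cosh\tau-1},
\end{equation}
with a principal value at $\tau=0$.

At large $\tau$, $t_\theta=(2/\pi c)e^{-\tau}+O(e^{-3\tau})$, and the last fraction equals $k_\theta(0)+2[k_\theta(0)-1]e^{-\tau}+O(e^{-2\tau})$. Hence $j$ is bounded and $j=(b_2\ln p+b_1)/p+O(p^{-2})$, with $b_2$ as in the main text. The constants $b_1$ and $b_0$ are defined by
\begin{equation}
\int_0^Pj\,dp=\tfrac12b_2\ln^2P+b_1\ln P+b_0+o(1). \label{b}
\end{equation}

{\it 2) An exact identity.} The trial function $G_t=(v+\psi)/\lambda$ obeys the boundary condition. By Eq.~(\ref{psi}), its residual is $v-(\lambda-L)G_t=r/\lambda$, with $r=j+B\psi$. Thus $G=G_t+Rr/\lambda$, and the symmetry of $R$ gives
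\begin{equation}
\lambda^2\langle v,G\rangle=\lambda\langle v,v+\psi\rangle+\langle v+\psi,r\rangle+\langle r,Rr\rangle .
\end{equation}
Here $Bv=j-(L_0v+g)$ and $\hat v(\nu)=\pi(\kappa c)^{-\nu}/[2\sin(\pi\nu/2)]$. Also $L_0v+g=\int_{-1/2}\Lambda\hat v\,p^\nu$. The difference equation for $\hat\psi$ and Eq.~(\ref{laurent}) then give
\begin{equation}
\lambda\langle\psi,v\rangle-\langle\psi,L_0v+g\rangle=\lambda\left(\int_{1/2}-\int_{3/2}\right)\hat\psi(\nu)\hat v(1-\nu)=g({\cal L}+Z+\ln c).
\end{equation}
We arrive at
\begin{equation}
\lambda^2\langle v,G\rangle=\frac{\pi}{4c\,\epsilon}+g({\cal L}+Z+I_1)+2\langle\psi,j\rangle+\langle\psi,B\psi\rangle+\langle r,Rr\rangle, \label{identity}
\end{equation}
where $I_1=\ln c+\langle v,j\rangle/g$.

To evaluate $\langle v,j\rangle=\int_0^\infty hj\,d\tau$, split $\cosh\tau/(\cosh\tau-1)=1+1/(\cosh\tau-1)$. Use $\int_0^Th\,d\tau=T-\ln2c+o(1)$, and apply Parseval's formula to the pure convolution terms. This gives
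\begin{equation}
I_1=-\ln2+\frac2{\pi g}\int_0^\infty\left[\frac{\pi^2\Lambda(is)\cosh^2\theta s}{4\sinh^2(\pi s/2)}+\frac g{s^2}\right]ds-\frac8{g\sin^22\theta}\int_0^1\frac{\arctan^2(y\tan\theta)}{y^2}\,dy . \label{I1}
\end{equation}

{\it 3) The last three terms.} First, $\langle\psi,j\rangle=\int_{1/2}\hat\psi(\nu)\kappa^\nu J(\nu)$, where $J(\nu)=\int_0^\infty j\,p^{\nu-1}dp$ at $\kappa=1$. In $0<{\rm Re}\,\nu<2$ the only pole of $J$ is at $\nu=1$, where Eq.~(\ref{b}) gives $J(1+\delta)=b_2/\delta^2-b_1/\delta+b_0+\dots$. Moving the contour to ${\rm Re}\,\nu=3/2$ yields
\begin{equation}
\langle\psi,j\rangle=-g\epsilon\left[b_2\left(\tfrac12{\cal L}^2+{\cal L}Z+d\right)-b_1({\cal L}+Z)+b_0\right]+O(\kappa^{3/2}).
\end{equation}

Secondly, in Eq.~(\ref{B}) we have $(\omega-p)/\kappa\to0$ and $Y\to Y_0$ strongly, by dominated convergence. The operators $(X-X_0)/\kappa$ are dilations of fixed compact operators, so they also tend strongly to zero. Hence $\langle\psi,B\psi\rangle=-2\kappa\langle Y_0\psi,Y_0\psi\rangle+o(\kappa)$. The transform of $Y_0\psi$ is $k_\theta\hat\psi$, and $Q$ cancels from $\hat\psi(\nu)\hat\psi(1-\nu)$. Equations~(\ref{mellin}) and (\ref{psihat}) therefore give
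\begin{equation}
\langle\psi,B\psi\rangle=g\epsilon\left(K_0Z^2+\pi^2K_2\right)+o(\kappa),\qquad
K_n=\frac{\sinh^2\pi s_0}{\pi}\int_{-\infty}^\infty\frac{|k_\theta(\frac12+is)|^2\tanh^n\pi s}{\cosh^2\pi s+\sinh^2\pi s_0}\,ds . \label{K}
\end{equation}

Thirdly, $\|j\|=O(\kappa^{1/2})$ and $\|B\psi\|=O(\kappa)$, so $\langle r,Rr\rangle=\langle j,R_0j\rangle+O(\kappa^{3/2})$. For smooth $\phi$ with compact support in $(0,\infty)$, the function $\phi_\kappa=\kappa^{-1/2}\phi(p/\kappa)$ has $\|L_0\phi_\kappa\|=O(\kappa)$. Thus $R_0\phi_\kappa=\phi_\kappa/\lambda+O(\kappa)$. Such $\phi$ are dense in $L^2$, and so $\langle r,Rr\rangle=\epsilon\int_0^\infty j^2dp+o(\kappa)$, with the integral taken at $\kappa=1$.

Inserting these terms in Eq.~(\ref{identity}) and multiplying by $4c\epsilon/\pi$ gives Eq.~(\ref{exp}), with
\begin{equation}
I_2=\frac1g\int_0^\infty j^2\,dp+\pi^2K_2-2b_0-2b_2d . \label{I2}
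\end{equation}
The estimates are uniform for small $|w|$. The first three Taylor coefficients in $w$ of Eq.~(\ref{krein}) then give the separate expansions of $C_1$, $C_2$ and $\Phi$.

{\it 4) Positive $a_{bf}$.} The ratio $a_{ad}/a_{bf}$ is unchanged when $\lambda$, $\kappa$ and $\kappa^*$ are multiplied by a common positive number. It is analytic in these variables for ${\rm Im}\,\lambda>C|\kappa|$, $|\arg\kappa|<\pi/8$ and $|w|<1$, and continuous up to $|w|=1$. It is therefore also unchanged under a common factor $e^{i\alpha}$ with $0<\alpha<\pi/8$. This holds first for large imaginary $\lambda$, and by continuation down to $\lambda+i0$ with $\lambda\gg\kappa$.

After this rotation ${\rm Im}\,\lambda>0$ and $|w|=e^{-2s_0\alpha}<1$, so steps 1)--3) apply. Since now $\arg z=\alpha-\pi$, the logarithms in ${\cal L}$ and $Z$ acquire the stated $+i\pi$.

\subsection{V. Comparison with known limits}

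1) For identical bosons, $\Lambda$ is replaced by $1-2k_{\pi/6}$. Evaluating Eq.~(\ref{Phi0}) by hand then gives $\Phi_0=-0.413$. The pole of $Z$ falls at $\kappa^*|a|=1.508$, the known three-atom threshold \cite{Gogolin}. The amplitude $\pi\coth\pi s_0$ also occurs in the three-boson problem \cite{Wang}.

2) For a light boson, $\theta\to0$, the leading terms are $g=\pi/4\theta$, $j={\rm arccot}(p)/2\theta$, $b_1=b_0=1/2\theta$, $\chi_1=\gamma-\ln2\theta$ and $I_1=\ln2$, where $\gamma$ is Euler's constant. The constants $b_2$ and $K_n$ are subleading, and $Z\to-i\pi$ for $x>0$. Equation~(\ref{exp}) becomes
\begin{equation}
\frac{a_{ad}}{Na_{bf}}=1+2x(1+2x)(\ln2x+\gamma)-4x^2+\dots .
\end{equation}
This is the expansion of the fixed-scatterer result \cite{Brueckner}, the average of $(1+a_{bf}/r)^{-1}$ over the dimer, which equals $1-2xe^{2x}E_1(2x)$.

3) For $x>0$, the imaginary part of the order-$\epsilon$ term is $\pi+{\rm Im}\,Z\le0$, as Eq.~(\ref{disp}) requires. It vanishes at $Z=-i\pi$. The order-$\epsilon^2$ term is real at that point, so it does not violate the positivity of $\rho$.
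\end{widetext}

\begin{thebibliography}{99}
\bibitem{note} In Eqs.~(\ref{sum}), (\ref{KK}) and (\ref{sumD}), boundary values are understood as measures in $\lambda$. Any singular part, such as a level embedded in the continuum or one that decouples from $\kappa^*$, is included in the integrals.
\end{thebibliography}

\end{document}
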